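\documentclass[envcountsame]{llncs}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\lft}{{\triangleleft}}
\newcommand{\rgt}{{\triangleright}}
\newcommand{\ask}{\mathord{?}}
\newcommand{\ans}{\mathord{!}}
\newcommand{\one}{{\bullet}}

\begin{document}
\title{One Game for Three Isomorphism Problems on Automatic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A structure is automatic if finite automata describe its domain and its
relations. Kuske, Liu, and Lohrey proved that isomorphism is
(i)~$\Pi^0_1$-complete for automatic equivalence structures,
(ii)~$\Pi^0_{2n-3}$-complete for automatic trees of height $n\ge2$, and
(iii)~not arithmetical for automatic linear orders.
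We obtain all three lower bounds from a single construction, without
Matiyasevich's theorem and without an induction on quantifier alternations.
It also yields their later improvement of (iii) to $\Sigma^1_1$-completeness.
\end{abstract}

\section{Introduction}

Automatic structures, introduced by Hodgson~\cite{Hod82} and by Khoussainov
and Nerode~\cite{KN95}, have decidable first-order theories. Telling whether
two of them are isomorphic is much harder. The problem is
$\Sigma^1_1$-complete in general~\cite{KNRS07}, although it is decidable for
ordinals~\cite{KRS05} and for Boolean algebras~\cite{KNRS07}. Answering
questions from~\cite{KRS05,Rub08}, Kuske, Liu, and Lohrey~\cite{KLL10}
established the following:
\begin{itemize}
\item For automatic equivalence structures, isomorphism is $\Pi^0_1$-complete.
\item For automatic trees of height at most $n$, where $n\ge2$, it is
  $\Pi^0_{2n-3}$-complete. For trees of arbitrary finite height it is Turing
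  equivalent to true arithmetic.
\item For automatic linear orders, it is at least as hard as true arithmetic.
\end{itemize}
The journal version~\cite{KLL13} sharpens the last statement to
$\Sigma^1_1$-completeness. We give a new proof of these results, including
the sharper form.

The proofs in~\cite{KLL10} start from Matiyasevich's theorem~\cite{Mat93}.
They then climb the arithmetical hierarchy twice, once for trees and once for
linear orders, maintaining at each level a family of structures that lists the
possible isomorphism types of negative instances. Two more inductions
establish automaticity. The treatment of linear orders in~\cite{KLL13} also
rests on an encoding of polynomials and on shuffle sums.

We read a $\Pi^0_{2k-1}$-statement as a game with $k$ rounds, and a
$\Sigma^1_1$-statement as a game with infinitely many rounds. Three edge
rules, the same for every $k$, turn the positions of the game into a colored
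graph. Two unfoldings of this graph are isomorphic exactly when the
existential player wins. Replacing each color by a finite set of that size
gives the equivalence structures, the trees, and the linear orders.
Computations are checked by one equation between words, so Diophantine
equations are not needed.

Several ingredients are borrowed. From~\cite{KLL10}, which builds on
Honkala~\cite{Hon06}, we take the idea of storing polynomial expressions in
the sizes of finite sets. Our upper bound proofs are theirs, and
Lemma~\ref{lem:dense} is a variant of their presentation of shuffle sums.
Lemma~\ref{lem:post} is the textbook reduction to Post's correspondence
problem~\cite{HU79}. Comparing words through their numerical values is
standard for rational series~\cite{SS78}. The edge rules are a form of
Defender's forcing, a technique for bisimilarity problems due to Jan\v{c}ar
and Srba~\cite{JS08}. The passage from colored trees to linear orders follows
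an idea of Friedman and Stanley~\cite{FS89}.

\section{Preliminaries}

The \emph{convolution} of a tuple of words is obtained by padding the words to
equal length and reading them in parallel. A relation is \emph{automatic} if
the convolutions of its tuples form a regular language. Examples are the
prefix order and the lexicographic order $<_\lex$, in which a word precedes
its proper extensions. A structure is automatic if its domain is regular and
its relations are automatic. Automata for these form a \emph{presentation}.
We identify pairs of words with their convolutions, so an automatic relation
can itself serve as a domain. The logic $\FO+\exists^\infty$ extends
first-order logic by the quantifier ``there are infinitely many''.

\begin{theorem}[\cite{BG04,Hod82,KN95}]\label{thm:fo}
Relations defined in $\FO+\exists^\infty$ from automatic relations are
effectively automatic. In particular, one can decide whether a given sentence
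of this logic holds in a given automatic structure.
\end{theorem}

The \emph{isomorphism problem} for a class is the set of pairs of
presentations of isomorphic members of the class. Hardness refers to many-one
reductions. A \emph{tree} is a partial order with a least element in which the
predecessors of each node form a finite chain. Their number is the
\emph{depth} of the node, and the supremum of all depths is the \emph{height}.
For bounded height, the order and the child relation are first-order
interdefinable, so it does not matter which is presented. Equivalence
structures, trees of height at most $n$, and linear orders are finitely
axiomatizable, so membership in these classes is decidable by
Theorem~\ref{thm:fo}.

We use three more classical facts.
\begin{description}
\item[(F1)] From a Turing machine accepting $W\subseteq\Sigma^*$ one can
  compute a finite string rewriting system $S$ over an alphabet
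  $A\supseteq\Sigma$ and words $p,s_0,f_0\in A^*$ such that, for
  $v\in\Sigma^*$, we have $v\in W$ if and only if $pvs_0\to_S^*f_0$
  \cite{Pos47}. (The rules act on configurations between end markers and
  erase the tape upon acceptance.)
\item[(F2)] For every $\Sigma^1_1$-set $P\subseteq\N$ there is a decidable set
  $K$ of finite sequences such that $e_0\in P$ if and only if there are
  $e_1,e_2,\ldots\in\N$ with $(e_0,\dots,e_i)\in K$ for all $i\ge0$. True
  arithmetic, the first-order theory of $(\N;+,\times)$, is a $\Sigma^1_1$-set
  and is not arithmetical~\cite{Rog67}.
\item[(F3)] Let the points of two non-empty countable linear orders without
  endpoints carry marks from a set~$I$. If, in both orders, every mark from
  $I$ occurs between any two points, then there is an isomorphism that
  preserves marks. This is the usual back-and-forth argument~\cite{Ros82}.
\end{description}

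\section{Games and Colored Trees}\label{sec:main}

Let $1\le k\le\omega$, and let $W$ be a decidable set of non-empty finite
sequences of natural numbers. Starting from a number $e_0$, Adam and Eve play
$k$ rounds. In round $i$, Adam names a number $a_i$ and then Eve names a
number $e_i$. Eve wins if none of the sequences
$(e_0,a_1,\dots,e_{i-1},a_i)$ belongs to $W$. Let $P(W,k)$ be the set of
those $e_0$ from which she has a winning strategy.
\begin{itemize}
\item Every $\Pi^0_{2k-1}$-set has the form $P(W,k)$. If the set is defined by
  $\forall a_1\exists e_1\cdots\forall a_k$ followed by a decidable predicate,
  let $W$ consist of the sequences of length $2k$ that violate the predicate.
\item Every $\Sigma^1_1$-set has the form $P(W,\omega)$. With $K$ as in (F2),
  put $(e_0,a_1,\dots,e_{i-1},a_i)$ into $W$ if $(e_0,\dots,e_{i-1})\notin K$.
\end{itemize}
We fix $W$ and $k$ and reduce $P(W,k)$ to isomorphism of colored trees. Every
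construction below is effective in $k$ and a machine for $W$.

\subsection{Construction of the word game}

We write $(e_0,a_1,\dots,e_{i-1},a_i)$ as the word
$\one^{e_0}\ans\,\one^{a_1}\ask\cdots\one^{e_{i-1}}\ans\,\one^{a_i}\ask$.
Then $W\subseteq\{\one,\ans,\ask\}^+$.

\begin{lemma}\label{lem:post}
One can compute an alphabet $\Theta$ of new letters, morphisms $\varphi,\psi$
on $\Theta^*$, and words $p,s,f$ such that for all $v\in\{\one,\ans,\ask\}^*$:
\[ v\in W\iff\exists r\in\Theta^*:\ p\,v\,s\,\varphi(r)=\psi(r)\,f . \]
\end{lemma}

\begin{proof}
Apply (F1), choose $\#\notin A$, and let $s=s_0\#$ and $f=\#f_0$. For each
pair $(l,l')$ that is a rule of $S$ or has the form $(b,b)$ with
$b\in A\cup\{\#\}$, put a letter $\theta$ into $\Theta$ with $\psi(\theta)=l$
and $\varphi(\theta)=l'$. The occurrences of the letter for $(\#,\#)$ cut $r$
into factors $r_1,\dots,r_j$, and the equation says
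\[ pvs_0=\psi(r_1),\qquad \varphi(r_i)=\psi(r_{i+1})\ \ (1\le i<j),\qquad
   \varphi(r_j)=f_0 . \]
We always have $\psi(r_i)\to_S^*\varphi(r_i)$, and every derivation of length
at most one has this form. Hence the equation is solvable if and only if
$pvs_0\to_S^*f_0$.\qed
\end{proof}

In the \emph{word game}, Adam's moves come from $X$ and Eve's from $Y$, where
\[ X=\one^*\,\Theta^*\,\ask,\qquad Y=\one^*\,1\{0,1\}^*\,\ans . \]
A move \emph{names} the number of its letters $\one$. In addition, a move in
$X$ carries a \emph{certificate} from $\Theta^*$, and a move $y\in Y$ carries
a number $t(y)\ge1$ in binary. The \emph{positions of level $i$}, for
$i\in\N$ with $i\le k$, are the words $u$ and $uy$ with $u\in(YX)^i$ and
$y\in Y$. From now on, $u$ ranges over $(YX)^*$, $x$ over $X$, and $y,z$ over
$Y$, also when primed.

To turn a word $v$ into a number $[v]$, replace the letters by fixed distinct
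binary words of equal length that begin with $1$, and take the binary value.
This map is injective. Let $\bar u$ result from $u$ by erasing all letters
other than $\one,\ans,\ask$. Let $r$ be the certificate of the last move of
$u$, with $r=\varepsilon$ if $u=\varepsilon$. Put
\[ \alpha(u)=[\,p\,\bar u\,s\,\varphi(r)\,],\qquad \beta(u)=[\,\psi(r)\,f\,] . \]
We call $y$ a \emph{legal answer} to $u$ if
\begin{equation}\label{eq:legal}
  \alpha(u)^2+\beta(u)^2=2\alpha(u)\beta(u)+t(y).
\end{equation}
This means $t(y)=(\alpha(u)-\beta(u))^2$. So there is no legal answer if
$\alpha(u)=\beta(u)$, and otherwise there is one naming any prescribed number.
Since $\varepsilon\notin W$, Lemma~\ref{lem:post} gives
$\alpha(\varepsilon)\ne\beta(\varepsilon)$. Let $y_e$ be the legal answer to
$\varepsilon$ that names $e$.

A position $uy$ is \emph{winning} if $y$ is a legal answer to $u$ and Eve can
go on answering legally, whatever Adam appends, up to and including level $k$
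(forever if $k=\omega$).

\begin{lemma}\label{lem:game}
We have $e\in P(W,k)$ if and only if $y_e$ is winning.
\end{lemma}

\begin{proof}
If $e\in P(W,k)$, Eve names the numbers prescribed by her winning strategy.
Each position $u$ that she faces has $\bar u\notin W$. So
$\alpha(u)\neq\beta(u)$ by Lemma~\ref{lem:post}, and she can answer legally.

Conversely, let $y_e$ be winning. Eve plays the number game by simulating the
word game. Should a number of Adam's lead into $W$, she equips his move with a
certificate from Lemma~\ref{lem:post}; otherwise she uses the empty one. The
first case would leave her without a legal answer, so it never occurs.\qed
\end{proof}

\subsection{Construction of trees}

The polynomial $\langle i,j\rangle=(i+j)^2+i+1$ is positive and injective on
$\N^2$. We color the positions using the two sides of~(\ref{eq:legal}):
\[ c(u)=\langle[u],\ \alpha(u)^2+\beta(u)^2\rangle,\qquad
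   c(uy)=\langle[u],\ 2\alpha(u)\beta(u)+t(y)\rangle . \]
This coloring has two properties:
\begin{description}
\item[(P1)] The word $u$ can be read off from $c(u)$ and from $c(uy)$, by the
  same rule.
\item[(P2)] $c(u)=c(uy)$ if and only if $y$ is a legal answer to $u$.
\end{description}
Next, we draw edges with labels from $M=YXY\cup X$. For $u$ of level less than
$k$ and all $x,y,y',z$, they are
\begin{equation}\label{eq:edges}
  u\xrightarrow{\ zxy'\ }uzxy',\qquad
  uy\xrightarrow{\ zxy'\ }uzxy',\qquad
  uy\xrightarrow{\ x\ }uyx .
\end{equation}
Think of $y$ as a proposal that may still be overwritten by $z$. Thus $uy$ has
all the successors of $u$, and its only other successors are the positions
$uyx$. We write $\Succ(v)$ for the set of successors of~$v$.

When unfolding this graph, we will repeat every edge densely often. Let
$\Gamma$ consist of the letters used in moves and two new letters $\lft,\rgt$.
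Add a letter $\$$, fix an order on all letters with $\lft<\$<\rgt$, and let
\[ Q=\Gamma^*\,\{\lft,\rgt\}\,M\,\$ . \]
The \emph{label} $\lambda(q)\in M$ of $q\in Q$ is the factor between its last
triangle and $\$$.

\begin{lemma}\label{lem:dense}
The order $(Q;<_\lex)$ has no endpoints, and every label $m\in M$ occurs
between any two of its points.
\end{lemma}

\begin{proof}
For $g\$\in Q$ we have $g\lft m\$<_\lex g\$<_\lex g\rgt m\$$. Now let
$g\$<_\lex h\$$. If $|g|\ge|h|$, the first difference between these words lies
within $g$, so $g\rgt m\$$ is between them. Otherwise it lies within $h$, and
$h\lft m\$$ is between them.\qed
\end{proof}

For a position $v$, let $D(v)$ be the set of words $w=v\$\,q_1\cdots q_j$,
with $j\ge0$ and $q_1,\dots,q_j\in Q$, such that
$\lambda(q_1),\dots,\lambda(q_j)$ are the labels of a path starting in $v$.
This path is unique. We denote its last position by $\pos(w)$ and give $w$ the
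color $c(\pos(w))$. Under the prefix order, $D(v)$ is a colored tree with root
$v\$$, and its subtree at $w$ is isomorphic to $D(\pos(w))$. In the order
$<_\lex$, each node precedes its proper descendants, and the subtrees at
siblings $wq,wq'$ are ordered like $q,q'$.

\begin{proposition}\label{prop:main}
For every position $uy$, the following are equivalent:
\begin{enumerate}
\item[(a)] $uy$ is winning.
\item[(b)] Some isomorphism between the colored trees $D(u)$ and $D(uy)$
  preserves $<_\lex$.
\item[(c)] The colored trees $D(u)$ and $D(uy)$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Put $\rho(u'y')=u'$ for all winning positions $u'y'$, and
$\rho(v)=v$ for all other positions. We claim that every position $v$
satisfies
\begin{equation}\label{eq:rho}
  c(v)=c(\rho(v))\qquad\text{and}\qquad
  \rho(\Succ(v))=\rho(\Succ(\rho(v))).
\end{equation}
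Only a winning $v=u'y'$ needs an argument. The colors agree by (P2). We have
$\Succ(u')\subseteq\Succ(v)$, and every further successor of $v$ has the form
$vx$. Eve has an answer $z$ such that $vxz$ is winning. Then
$vxz\in\Succ(u')$ and $\rho(vxz)=vx=\rho(vx)$, which proves~(\ref{eq:rho}).

Mark each node $w$ of the two trees with $\rho(\pos(w))$. We build an
isomorphism that preserves marks, proceeding by depth. Both roots have the
mark $u$. Suppose that two nodes with the same mark have been paired.
By~(\ref{eq:rho}) they have the same color, and the same marks occur among
their children. If there are children, then by Lemma~\ref{lem:dense} they form
two orders without endpoints in which each of these marks occurs densely. Pair
them using (F3). The resulting isomorphism preserves the order of siblings,
and hence $<_\lex$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Condition (c) implies that the roots have the same color,
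so $y$ is legal by (P2). It therefore suffices to show that Eve can
maintain~(c). Let the level be less than $k$, and let Adam play $x$. The root
of $D(uy)$ has a child with position $uyx$. The isomorphism pairs it with a
child of the root of $D(u)$, whose position has the form $uzx'y'$. The colors
agree, so $uzx'=uyx$ by (P1). The subtrees at these children give
$D(uyx)\cong D(uyxy')$, and Eve answers $y'$.\qed
\end{proof}

Together with Lemma~\ref{lem:game}, this gives the reduction.

\begin{corollary}\label{cor:main}
We have $e\in P(W,k)$ if and only if the colored trees $D(\varepsilon)$ and
$D(y_e)$ are isomorphic. In that case, some isomorphism also preserves
$<_\lex$.
\end{corollary}

\subsection{Automaticity}

A \emph{transducer} is a deterministic finite automaton that reads its input,
enclosed in end markers, from right to left. It replaces each symbol,
including the markers, by a word that depends on the symbol and the current
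state. The functions computed in this way are called \emph{transductions}. The
product construction shows that they are closed under composition.

Let $\bin(v)$ be the value of a binary word $v$, with $\bin(\varepsilon)=0$. A
\emph{weight} is a function built by sums and products from functions
$\bin\circ\tau$, where $\tau$ is a transduction with binary output. Constants
and $v\mapsto[v]$ are weights, and so is a transduction followed by a weight.

\begin{lemma}\label{lem:count}
From a weight $\gamma$ one can compute an automatic relation $R$ such that
$|\{d\mid(w,d)\in R\}|=\gamma(w)$ for all words $w$.
\end{lemma}

\begin{proof}
Let $\gamma=\bin\circ\tau$, and write $\tau(w)=o_0\cdots o_{|w|+1}$, where the
$o_i$ replace the individual symbols. Then $\gamma(w)$ is the number of binary
words of length $|\tau(w)|$ that are lexicographically smaller than $\tau(w)$.
Cut each such word into pieces $d_i$ with $|d_i|=|o_i|$. The pieces have
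bounded length, so we may regard each, even an empty one, as a single letter.
Relate $w$ to the resulting words $d$ of length $|w|+2$. An automaton
recognizes this relation by guessing the run of the transducer and comparing
each $d_i$ with $o_i$.

For a sum, take the union of the two relations, using disjoint alphabets for
their second components. For a product, relate $w$ to all pairs $(d,d')$ with
$(w,d)$ in the first relation and $(w,d')$ in the second.\qed
\end{proof}

\begin{proposition}\label{prop:aut}
For a position $v$ of level $0$, the language $D(v)$ is effectively regular.
Moreover, one can compute an automatic set $B(v)$ of pairs $(w,d)$ with
$w\in D(v)$, such that each $w\in D(v)$ is the first component of exactly
$c(\pos(w))$ pairs.
\end{proposition}

\begin{proof}
By~(\ref{eq:edges}), a word $w=v\$\,q_1\cdots q_j\in v\$\,Q^*$ lies in $D(v)$
if and only if $j\le k$ and, in the list $v,\lambda(q_1),\dots,\lambda(q_j)$,
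each label from $X$ directly follows a word ending in $\ans$. A finite
automaton can check this.

The map $\pos$ is computed by two transductions. The first erases every $\$$
and, in each $q_i$, the last triangle and everything before it. This leaves
$v\lambda(q_1)\cdots\lambda(q_j)$. The second erases the overwritten
proposals, that is, the moves from $Y$ that are directly followed by another
move from $Y$. Both work deterministically from right to left.

From a position $u$ or $uy$, transducers compute the word $u$, the numeral of
$t(y)$ if present, and an indicator bit for each of the two forms. From $u$,
transducers compute $p\,\bar u\,s\,\varphi(r)$ and $\psi(r)f$, since $r$ is
the first certificate they meet. (For the former, the final $\ask$ is held
back, and $\ask s$ is written once $r$ has been passed.) So $c$, and hence
$c\circ\pos$, is the restriction of a weight. Apply Lemma~\ref{lem:count} and
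restrict the first component to $D(v)$.\qed
\end{proof}

We call the set of pairs in $B(v)$ with first component $w$ the \emph{block}
of $w$. It is finite and non-empty, and its size is the color of $w$. The
structures in the next three sections are first-order definable from $D(v)$,
$B(v)$, the prefix order, and $<_\lex$. Hence they are effectively automatic.

\section{Automatic Equivalence Structures}

Let $k=1$. Let $E(v)$ be the equivalence structure whose classes are the
blocks of the children of the root of $D(v)$.

\begin{theorem}\label{thm:equiv}
Isomorphism of automatic equivalence structures is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
Two countable equivalence structures are isomorphic if and only if they agree
on all sentences ``there are at least $j$ classes of size $\kappa$'', for
$j\in\N$ and $\kappa\in\N\cup\{\aleph_0\}$. By Theorem~\ref{thm:fo}, this is a
$\Pi^0_1$-condition.

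Let $P(W,1)$ be any $\Pi^0_1$-set. The trees $D(\varepsilon)$ and $D(y_e)$
have height $1$, and their roots have the same color by (P2). So they are
isomorphic if and only if $E(\varepsilon)\cong E(y_e)$. Hardness follows from
Corollary~\ref{cor:main}.\qed
\end{proof}

\section{Automatic Trees}

Let $T(v)$ be the uncolored tree obtained from $D(v)$ by attaching to each
node the elements of its block as new children. The old nodes are exactly the
non-leaves of $T(v)$, and the color of such a node is the number of leaves
among its children. Hence Corollary~\ref{cor:main} gives
\begin{equation}\label{eq:tree}
  e\in P(W,k)\iff T(\varepsilon)\cong T(y_e).
\end{equation}

\begin{theorem}\label{thm:tree}
\begin{enumerate}
\item For $n\ge2$, isomorphism of automatic trees of height at most $n$ is
  $\Pi^0_{2n-3}$-complete.
\item Isomorphism of automatic trees of finite height is Turing equivalent to
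  true arithmetic.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the upper bound in the first statement by induction. For $n=2$, argue
as in Theorem~\ref{thm:equiv} with the sentences ``the root has at least $j$
children that have exactly $\kappa$ children''. Let $n>2$. The subtrees at the
children of the roots are effectively automatic and have height at most $n-1$.
Two trees are isomorphic if and only if, for every such subtree $U$ of either
tree and every $j$, they agree on the statement ``the root has at least $j$
children whose subtrees are isomorphic to $U$''. By induction this statement
is $\Sigma^0_{2n-4}$, so the whole condition is $\Pi^0_{2n-3}$.

For hardness, take $k=n-1$ in~(\ref{eq:tree}). Both trees have height $n$, and
$P(W,k)$ can be any set in $\Pi^0_{2k-1}=\Pi^0_{2n-3}$.

This reduction is uniform in $k$ and $W$, so true arithmetic reduces to the
problem in the second statement. Conversely, given two presentations, ask true
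arithmetic whether there is an $n$ such that both describe trees of height at
most $n$. If so, find such an $n\ge2$ and ask for the truth of the
$\Pi^0_{2n-3}$-condition above, which can be computed from $n$ and the
presentations.\qed
\end{proof}

\section{Automatic Linear Orders}

Let $k=\omega$. Let $L(v)$ be the set $B(v)$, ordered by $<_\lex$ on the first
component and, within a block, by $<_\lex$ on the second. In other words,
$L(v)$ arises from $(D(v);<_\lex)$ by replacing each node with a finite chain
whose size is the color of the node.

\begin{lemma}\label{lem:lo}
We have $e\in P(W,\omega)$ if and only if $L(\varepsilon)\cong L(y_e)$.
\end{lemma}

\begin{proof}
If $e\in P(W,\omega)$, Corollary~\ref{cor:main} gives a bijection
$D(\varepsilon)\to D(y_e)$ that preserves colors and $<_\lex$. It induces an
isomorphism $L(\varepsilon)\to L(y_e)$.

For the converse, we first note that $(D(v);<_\lex)$ is dense. Indeed, every
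node has children, and no child is least. Let $w<_\lex w'$. If $w$ is not an
ancestor of $w'$, every child of $w$ lies between them. Otherwise $w'$ belongs
to the subtree at some child of $w$, and every smaller child lies between them.

Consequently, two points of $L(v)$ are in the same block if and only if there
are finitely many points between them. An isomorphism
$L(\varepsilon)\to L(y_e)$ therefore maps blocks onto blocks, and induces a
bijection $D(\varepsilon)\to D(y_e)$ that preserves colors and $<_\lex$. The
depth of a node is the level of its position, so by (P1) the bijection
preserves depth. The parent of a node $w$ is the $<_\lex$-greatest node before
$w$ that has smaller depth. So the bijection is an isomorphism of colored
trees, and Corollary~\ref{cor:main} applies.\qed
\end{proof}

The existence of an isomorphism between automatic structures is a
$\Sigma^1_1$-condition, and every $\Sigma^1_1$-set has the form $P(W,\omega)$.
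Thus Lemma~\ref{lem:lo} and (F2) yield:

\begin{theorem}\label{thm:lo}
Isomorphism of automatic linear orders is $\Sigma^1_1$-complete. In
particular, true arithmetic reduces to it, and it is not arithmetical.
\end{theorem}

Identifying points at finite distance turns $L(v)$ into a dense order. So the
lower bound already holds for orders of FC-rank~$1$ in the sense
of~\cite{KLL10}.

\section{Conclusion}

The three lower bounds of~\cite{KLL10} are the cases $k=1$, $k=n-1$, and
$k=\omega$ of one reduction. Since $D(\varepsilon)$ does not depend on $e$,
choosing a complete set $P(W,k)$ shows that each of the three completeness
results persists when one of the two structures is fixed.
For $k=\omega$, equivalence~(\ref{eq:tree}) also recovers the
$\Sigma^1_1$-completeness of isomorphism for automatic trees presented by
their order~\cite{KLL13}. Our domains have exponential growth, so the argument
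does not cover the undecidability result of Ganardi and
Khoussainov~\cite{GK20} for equivalence structures of polynomial growth.

\end{document}
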